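\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\KK}{\mathbb K}
\newcommand{\sect}[1]{\vspace{3mm}\begin{center}\textbf{#1}\end{center}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{\bf Factorization through Marcinkiewicz and Lorentz spaces and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A Banach ideal space $F$ factorizes through $E$ if $F=E\odot M(E,F)$. Kolwicz, Le\'snik and Maligranda showed that certain strict inequalities between indices are sufficient for a symmetric space to factorize through a Marcinkiewicz space $M_\phi$, and for a Lorentz space $\Lambda_\phi$ to factorize through a symmetric space. We give necessary and sufficient conditions, with no restriction on $\phi$. A fully symmetric space factorizes through $M_\phi$ if and only if it is an interpolation space between $L^1$ and $M_\phi$. The space $\Lambda_\phi$ factorizes through a symmetric space $E$ with the Fatou property if and only if $E$ is an interpolation space between $\Lambda_\phi$ and $L^\infty$, and a version without the Fatou property holds too. In both cases the best constant is identified. We also solve both problems for all normable classical Lorentz spaces, and prove that the interpolation condition alone is a criterion only for $M_\phi$ and $\Lambda_\phi$.
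\end{abstract}

\sect{1. Introduction and preliminaries}

Lozanovski{\u\i} [Lo69] proved that $L^1\equiv E\odot E'$ for every Banach ideal space $E$, where $E'$ is the K\"othe dual. Here $E\odot G=\{xy:x\in E,\ y\in G\}$ carries the quasi-norm $\inf\{\|x\|_E\|y\|_G:z=xy\}$. The sign $\equiv$ means equality of norms, and $=$ means their equivalence. When $L^1$ is replaced by another space $F$, the role of $E'$ passes to the space of multipliers $M(E,F)=\{y:yE\subset F\}$ with the operator norm. We say that $F$ {\it factorizes through} $E$ if
\begin{equation}\label{fact}
F=E\odot M(E,F).
\end{equation}

If one of the spaces is $L^p$, then (\ref{fact}) is governed by $p$-convexity or $p$-concavity of the other (see [Re81], [Ni85], [Sc10]). Pairs of Orlicz and Calder\'on--Lozanovski{\u\i} spaces were settled in [LeT17] and [KT24b]. Factorization was transferred to symmetrizations in [KLM19] and to amalgams in [KT24a], with applications to pairs of $L^{p,r}$-spaces. For a Marcinkiewicz or Lorentz space paired with a general symmetric space, the following was proved in [KLM14, Theorem 11] (the notation is explained below).

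\begin{theoremA}
Let $\phi$ be increasing and concave, with $0<p_\phi\le q_\phi<1$.

$(a)$ A symmetric space $F$ with $\alpha_F>q_\phi$ and $M(M_\phi^*,F)\ne\{0\}$ factorizes through $M_\phi=M_\phi^*$.

$(b)$ If a symmetric space $E$ has the Fatou property, $0<\alpha_E\le\beta_E<p_\phi$ and $M(E,\Lambda_\phi)\ne\{0\}$, then $\Lambda_\phi$ factorizes through $E$.
\end{theoremA}

No condition on indices can be both necessary and sufficient: $L^{p,\infty}$ factorizes through itself, while $L^p$ does not factorize through $L^{p,\infty}$. We prove that for {\it every} quasi-concave $\phi$ and all symmetric spaces $E,F$ with the Fatou property
\begin{align*}
F=M_\phi\odot M(M_\phi,F)\quad&\Longleftrightarrow\quad F\in\Int(L^1,M_\phi),\\
\Lambda_\phi=E\odot M(E,\Lambda_\phi)\quad&\Longleftrightarrow\quad E\in\Int(\Lambda_\phi,L^\infty),
\end{align*}
where $\Int$ denotes the class of interpolation spaces. The full statements need less than the Fatou property.

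We use the terminology of [KLM14]; see also [BS88] and [KPS82]. Functions are real and defined on $I=(0,l)$, where $l=1$ or $l=\infty$, with the Lebesgue measure $m$. We write $d_x(\lambda)=m\{|x|>\lambda\}$, $x^*(t)=\inf\{\lambda:d_x(\lambda)\le t\}$ and $x^{**}(t)=\frac1t\int_0^tx^*$. The word {\it decreasing} means non-negative and non-increasing. Symmetric spaces are Banach spaces unless we say otherwise, and $f_E(t)=\|\chi_{(0,t)}\|_E$. The dilations $D_sx(t)=x(t/s)\chi_I(t/s)$ have norm at most $\max(1,s)$ in every symmetric space. The {\it Boyd indices} $\alpha_E,\beta_E$ are the limits of $\ln\|D_s\|_{E\to E}/\ln s$ at $0$ and at $\infty$. The notation $A\lesssim B$ means $A\le CB$ with an inessential constant $C$.

A symmetric space $F$ is {\it fully symmetric} if $z\in F$ and $u^{**}\le z^{**}$ imply $u\in F$ and $\|u\|_F\le\|z\|_F$. This holds if $F$ has the Fatou property or is separable. By the Calder\'on--Mityagin theorem, it holds after an equivalent renorming exactly when $F\in\Int(L^1,L^\infty)$.

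A positive function $\phi$ on $I$ is {\it quasi-concave} if $\phi(t)$ and $t/\phi(t)$ are non-decreasing. It is then equivalent to its least concave majorant. We put $\phi(0)=0$ and $\phi(l)=\phi(l^-)$. The indices $p_\phi,q_\phi$ are the limits at $0$ and at $\infty$ of $\ln m_\phi(s)/\ln s$, where $m_\phi(s)=\sup_{t,st\in I}\phi(st)/\phi(t)$. The measure $d\phi$ has an atom of mass $\phi(0^+)$ at $0$. This atom is included in all integrals $\int_0^t\ldots d\phi$, and a monotone function takes at $0$ its limit value. For $1\le r<\infty$ the {\it Marcinkiewicz} and {\it Lorentz spaces} are given by
\[
\|x\|_{M_\phi}=\sup_I\phi\,x^{**},\qquad\|x\|_{M_\phi^*}=\sup_I\phi\,x^*,\qquad
\|x\|_{\Lambda_\phi^r}=\Big(\int_0^l(x^*)^r\,d\phi^r\Big)^{1/r},
\]
and $\Lambda_\phi=\Lambda^1_\phi$. Equivalent functions $\phi$ give the same spaces, and $M_\phi=M_\phi^*$ when $q_\phi<1$. We often use {\it Hardy's lemma}: if two measures satisfy $\nu_1[0,t]\le\nu_2[0,t]$ for all $t\in I$, then $\int y\,d\nu_1\le\int y\,d\nu_2$ for every decreasing $y$.

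We also need the {\it dyadic partition} of a quasi-concave function $\psi$. Multiply $\psi$ by a constant so that $\psi(l)\in\{1,\infty\}$, and put
\[
I_k=\{t\in I:2^{k-1}<\psi(t)\le2^k\},\qquad\KK=\{k\in\mathbb Z:I_k\ne\emptyset\}.
\]
Then $\KK$ is an interval of integers, and $I_k$ is an interval whose endpoints $t_{k-1}<t_k$ satisfy
\begin{equation}\label{dyad}
\psi(t_k)=2^k,\qquad\psi(t_{k-1})\le2^{k-1},\qquad m(I_k)\ge t_k/2 .
\end{equation}
The set $\KK$ has a least element only if $\psi(0^+)>0$. An unbounded $I_k$ occurs only if $l=\infty$ and $\psi$ is bounded, and it is then the last one.

For a Banach couple put $K(\tau,x;X_0,X_1)=\inf\{\|x_0\|_{X_0}+\tau\|x_1\|_{X_1}:x=x_0+x_1\}$. Three constants will be compared.
\begin{itemize}
\item $\kappa(E,F)$ is the least $C$ with $\|z\|_{E\odot M(E,F)}\le C\|z\|_F$ on $F$. The opposite estimate always holds with constant $1$. By the closed graph theorem, $\kappa(E,F)<\infty$ as soon as (\ref{fact}) is an equality of sets.
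\item $\iota(X)$, for $X\in\Int(X_0,X_1)$, is the supremum of $\|T\|_{X\to X}$ over all linear operators which are contractions in $X_0$ and in $X_1$. It is finite.
\item $\mu(X)$, for $X\subset X_0+X_1$, is the least $C$ such that $x\in X$ and $K(\cdot,u;X_0,X_1)\le K(\cdot,x;X_0,X_1)$ imply $u\in X$ and $\|u\|_X\le C\|x\|_X$. We put $\mu(X)=\infty$ if $X\not\subset X_0+X_1$ or there is no such $C$.
\end{itemize}
A space $X\ne\{0\}$ with $\mu(X)<\infty$ is called {\it $K$-monotone}. It is then an interpolation space, and $\iota(X)\le\mu(X)$.

The following known facts will be used.

(F1) {\it Cancellation} ([KLM14, Theorem 4]; see also [CN03], [Sc10]). If $E,G$ are Banach ideal spaces and $E$ has the Fatou property, then $M(G,E\odot G)\equiv E$. Hence, if $F$ factorizes through such an $E$ and $G=M(E,F)$, then
\begin{equation}\label{canc}
\|x\|_{M(G,F)}\le\|x\|_E\le\kappa(E,F)\,\|x\|_{M(G,F)} .
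\end{equation}

(F2) {\it Krivine's theorem} [LT79, Theorem 1.f.14]. A bounded operator $T$ in a Banach lattice satisfies $\|(\sum|Tx_k|^2)^{1/2}\|\le K_G\|T\|\,\|(\sum|x_k|^2)^{1/2}\|$ for finite sums. Hence, if $T$ acts in an ideal space $X$ with the Fatou property, $x\in X$ and the sets $A_k$ are disjoint, then $\sup_k|T(x\chi_{A_k})|\in X$.

(F3) {\it Sublinear operators.} Let $X\in\Int(X_0,X_1)$, all three being Banach ideal spaces. Let $S:X_0+X_1\to L^0$ satisfy $S(f+g)\le Sf+Sg$ and $S(\lambda f)=|\lambda|Sf$, and have norm at most $C$ in $X_0$ and $X_1$. Then $S$ has norm at most $C\iota(X)$ in $X$. Indeed, for a fixed $f$ the Hahn--Banach--Kantorovich theorem gives a linear $T$ with $Tf=Sf$ and $|Tg|\le Sg$ for all $g$.

(F4) {\it The Lorentz--Luxemburg formula} [Za67, \S71]:
\[
\|x\|_{E''}=\inf\{\lim\|x_n\|_E:0\le x_n\uparrow|x|\}.
\]
It gives $M(E,F)\equiv M(E'',F)$ when $F$ has the Fatou property. For symmetric $E$ it also shows that $\|x\|_E=\|x\|_{E''}$ for simple integrable $x$, because for each $\theta<1$ we have $x_n^*\ge\theta D_\theta x^*$ when $n$ is large.

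The plan is as follows. Section 2 shows that the interpolation conditions are necessary for general pairs of symmetric spaces. Section 3 treats factorization through $M_\phi$ and $M_\phi^*$. Sections 4 and 5 treat factorization of, and through, the spaces $\Lambda_\phi^r$. In Section 6 we show that the two equivalences displayed above characterize Marcinkiewicz and Lorentz spaces.

\sect{2. Factorization and interpolation}

We first reduce products and multipliers to decreasing functions. Part (b) below is essentially known (cf.\ the proof of [KLM14, Lemma 6]).

\begin{lemma}\label{L1}
$(a)$ If $z^*\le xy$ with $x,y$ decreasing and finite on $I$, then $z=x_1y_1$ with $x_1^*\le x$ and $y_1^*\le y$.

$(b)$ Let $E$ be a quasi-Banach symmetric space, $F$ a symmetric space and $N(y)=\sup_{\|v\|_E\le1}\|v^*y^*\|_F$. Then $N(y)\le\|y\|_{M(E,F)}\le2N(y)$. If $F$ is fully symmetric, then $\|y\|_{M(E,F)}=N(y)$.
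\end{lemma}

\begin{proof}
(a) We may assume that $z\ne0$ and that $x,y$ are right-continuous. For $\lambda>0$ put
\[
\xi(\lambda)=\sup_s\min\{\lambda/y(s),x(s)\},\qquad\eta(\lambda)=\inf_s\max\{y(s),\lambda/x(s)\},
\]
where $s$ runs over $\{z^*>0\}$, and let $\xi(0)=\eta(0)=0$. Both functions are non-decreasing. Let $z^*(t)>0$. The choice $s=t$ gives $\eta(z^*(t))\le y(t)$, and considering $s\le t$ and $s>t$ separately gives $\xi(z^*(t))\le x(t)$. Since $\xi(c\lambda)\le\max(1,c)\xi(\lambda)$, the function $\xi$ is finite, and $\xi(\lambda)\eta(\lambda)=\lambda$. Take $x_1=\xi(|z|)\operatorname{sgn}z$ and $y_1=\eta(|z|)$. It remains to note that $h(|z|)^*\le h(z^*)$ for every non-decreasing $h\ge0$.

(b) The upper estimates follow from $(vy)^*\le D_2(v^*y^*)$ and $(vy)^{**}\le(v^*y^*)^{**}$. Let $y\in M(E,F)$. Testing on characteristic functions shows that $y^*$ is finite. For $0<\theta<1$ there is a measure-preserving map $\omega$ of a set $A\subset I$ onto $\{y^*>0\}$ with $|y|\ge\theta\,y^*\circ\omega$ on $A$. This is Ryff's theorem [BS88, Chapter 2, \S7], unless $l=\infty$ and $c=y^*(\infty)>0$. In that case apply Ryff's theorem on the set $\{|y|>c\theta^{-1/2}\}$, which has finite measure $s$, and map the set $\{c\theta^{1/2}<|y|\le c\theta^{-1/2}\}$, which has infinite measure, onto $(s,\infty)$. Now $v_1=(v^*\circ\omega)\chi_A$ satisfies $v_1^*\le v^*$ and $(v_1y)^*\ge\theta v^*y^*$.
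\end{proof}

In particular, $G=M(E,F)$ contains $y_1$ whenever $y_1^*\le y^*$ and $y\in G$, and
\begin{equation}\label{point}
y^*(t)\le\|y\|_G\,f_E(t)/f_F(t).
\end{equation}
If $G\ne\{0\}$, then $\chi_A\in G$ for all sets $A$ of finite measure. The operator $D_2$ is bounded on the decreasing elements of $G$, since $v^*D_2y^*\le D_2(v^*y^*)$. As $(xy)^*\le D_2x^*\,D_2y^*$, it follows that $z\in E\odot G$ if and only if $z^*\le xy$ for some decreasing $x\in E$ and $y\in G$, with comparable norms.

\begin{theorem}\label{T1}
Let $E,F$ be symmetric spaces, and let $E$ have the Fatou property.

$(a)$ If $F$ is fully symmetric and factorizes through $E$, then $F\in\Int(L^1,E)$.

$(b)$ Let $F$ have the Fatou property. If $M(M(E,F),F)=E$, in particular if $F$ factorizes through $E$, then $E\in\Int(F,L^\infty)$.
\end{theorem}

\begin{proof}
In both cases $G=M(E,F)\ne\{0\}$. Elements of $E$ and of $G$ are bounded outside sets of finite measure. This gives $F\subset L^1+E$ in (a) and $E\subset F+L^\infty$ in (b). It is enough to show that each operator $T$ bounded in the two endpoint spaces preserves the space in question. Its boundedness then follows from the closed graph theorem, and the rank one operators $f\mapsto(\int_0^1f)g$ show that the space contains the intersection of the endpoints.

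(a) Let $z=xy$ with $x\in E$, $y\in G$. We may assume that $y=\sum_{k\in\mathbb Z}2^k\chi_{A_k}$ with disjoint sets $A_k$. By (F2), $g=\sup_k|T(x\chi_{A_k})|\in E$. For $t\in I$ write
\[
z=z\chi_{\{y>y^*(t)\}}+\sum_{2^k\le y^*(t)}2^kx\chi_{A_k}.
\]
The first term has $L^1$-norm at most $\int_0^tz^*$. The series converges absolutely in $E$, so the modulus of its image is at most $2y^*(t)g$. Therefore
\[
\int_0^t(Tz)^*\le\int_0^t\big(\|T\|_{L^1\to L^1}\,z^*+2g^*y^*\big).
\]
The last integrand is a decreasing element of $F$, and so $Tz\in F$.

(b) Let $x\in E$, $y\in G$ and $s_k=d_y(2^k)$ for $k\in\mathbb Z$. Put $B_k=\{|x|>x^*(s_k)\}$, with $B_k=\emptyset$ if $s_k=0$ and $B_k=I$ if $s_k=l$. These sets decrease, and $m(B_k)\le s_k\to0$ as $k\to\infty$. Let $A_k=B_k\setminus B_{k+1}$. Then $y_1=\sum2^k\chi_{A_k}$ satisfies $y_1^*\le y^*$. Hence $xy_1\in F$, and $g=\sup_k2^k|T(x\chi_{A_k})|\in F$ by (F2).

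If $2^n<y^*(t)\le2^{n+1}$, then $t<s_n$, and so $|x|\le x^*(t)$ outside $B_n$. The series $x\chi_{B_n}=\sum_{k\ge n}x\chi_{A_k}$ converges absolutely in $F$. Thus $|Tx|\le2^{1-n}g+\|T\|_{L^\infty\to L^\infty}x^*(t)$, and
\[
(Tx)^*(t)\,y^*(t)\le4g^*(t)+\|T\|_{L^\infty\to L^\infty}\,x^*(t)y^*(t).
\]
Consequently $y\,Tx\in F$ for all $y\in G$, that is, $Tx\in M(G,F)=E$.
\end{proof}

\sect{3. Factorization through Marcinkiewicz spaces}

In this section $W(t)=t/\phi(t)$ and $K(\tau,z)=K(\tau,z;L^1,M_\phi)$. We put $\|u\|_F=\infty$ for $u\notin F$.

\begin{theorem}\label{T2}
Let $\phi$ be any quasi-concave function and $F$ any symmetric space on $I$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $F\in\Int(L^1,L^\infty)$ and $F=M_\phi\odot M(M_\phi,F)$;
\item[$(ii)$] $F\in\Int(L^1,M_\phi)$;
\item[$(iii)$] $F$ is $K$-monotone with respect to $(L^1,M_\phi)$.
\end{itemize}
Moreover, let $W$ be concave and $F$ fully symmetric. Then, whether or not these conditions hold, $M_\phi\odot M(M_\phi,F)\subset L^1+M_\phi$, and for all $z\in L^1+M_\phi$
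\begin{equation}\label{formula}
\|z\|_{M_\phi\odot M(M_\phi,F)}=\sup\{\|u\|_F:K(\cdot,u)\le K(\cdot,z)\}.
\end{equation}
If they do hold, then $\iota(F)\le\kappa(M_\phi,F)=\mu(F)\le4\,\iota(F)$.
\end{theorem}

The equivalence of (ii) and (iii) belongs to the known theory of Calder\'on couples (see [CN85]); we reprove it on the way. Passing to the least concave majorant, we assume until the end of the proof that $W$ is concave. For a function $H\ge0$ on $I$ let
\[
\widehat H(\tau)=\inf\{a+b\tau:a,b\ge0,\ H\le a+bW\text{ on }I\}.
\]
Given $z$ and $y$, we write $Z(t)=\int_0^tz^*$, $Y(t)=\int_0^ty^*\,dW$ and $K_W(\tau,y)=K(\tau,y;\Lambda_W,L^\infty)$. Then
\begin{equation}\label{KW}
K_W(\cdot,y)=\widehat Y\qquad\text{and}\qquad\widehat Y(W(t))=Y(t).
\end{equation}
Indeed, $y=y_0+y_1$ implies $Y\le\|y_0\|_{\Lambda_W}+\|y_1\|_\infty W$. Conversely, $Y\le a+bW$ implies $\|(|y|-b)_+\|_{\Lambda_W}\le a$, as we see by letting $t\uparrow d_y(b)$. For the second equality take $b=y^*(t)$ and $a=Y(t)-bW(t)$.

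If $\|v\|_{M_\phi}\le1$, then $\int_0^tv^*\le W(t)$. By Hardy's lemma, multiplication by $v$ is a contraction from $\Lambda_W$ to $L^1$. It is also a contraction from $L^\infty$ to $M_\phi$. Hence
\begin{equation}\label{mult}
K(\cdot,vy)\le K_W(\cdot,y)\qquad\text{for }\|v\|_{M_\phi}\le1 .
\end{equation}
The main point is that every $z$ has a factorization for which (\ref{mult}) is an equality. For regular enough $W$, the functions $yW'$ and $x$ constructed below are Halperin's level function [Ha53] and the inverse level function of Kami\'nska, Le\'snik and Raynaud [KLR14]. In [KLR14] and [KR19] they serve to describe K\"othe duals of Lorentz type spaces.

\begin{proposition}\label{P1}
We have $z\in L^1+M_\phi$ if and only if $\widehat Z$ is finite. In this case $z=xy$, where $\|x\|_{M_\phi}\le1$ and $K_W(\cdot,y)=K(\cdot,z)=\widehat Z$.
\end{proposition}

\begin{proof}
Since $z=z_0+z_1$ implies $Z\le\|z_0\|_1+\|z_1\|_{M_\phi}W$, we have $\widehat Z\le K(\cdot,z)$. In view of (\ref{KW}) and (\ref{mult}) it suffices, assuming that $\widehat Z$ is finite, to find a factorization $z=xy$ with $\|x\|_{M_\phi}\le1$ such that for all $a,b\ge0$
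\begin{equation}\label{adm}
Z\le a+bW\quad\Longrightarrow\quad Y\le a+bW .
\end{equation}

First let $z$ be a decreasing step function with steps at $0<s_1<\dots<s_n<l$, positive before $s_n$ and zero afterwards. Put $e_0=0$. As long as $e_{k-1}<s_n$, let
\[
\lambda_k=\max_{s_i>e_{k-1}}\frac{Z(s_i)-Z(e_{k-1})}{W(s_i)-W(e_{k-1})},
\]
and let $e_k$ be a point $s_i$ where the maximum is attained. For $s_i>e_k$ we then have $0<Z(s_i)-Z(e_k)\le\lambda_k(W(s_i)-W(e_k))$. So the denominators at the next stage are positive, and $\lambda_{k+1}\le\lambda_k$. Put $y=\lambda_k$ and $x=z/\lambda_k$ on $[e_{k-1},e_k)$, and $x=y=0$ on $[s_n,l)$.

The piecewise linear function $X(t)=\int_0^tx$ satisfies $X(e_k)=W(e_k)$ and $X(s_i)\le W(s_i)$. By concavity, $X\le W$ on $I$. Since the graphs touch at $e_k$,
\[
X'(e_k^-)\ge W'(e_k^-)\ge W'(e_k^+)\ge X'(e_k^+)\qquad(k\ge1).
\]
Thus $x$ is decreasing on the whole of $I$, and $\|x\|_{M_\phi}\le1$. For $e_{k-1}<t\le e_k$ the point $(W(t),Y(t))$ lies on the segment joining $(W(e_{k-1}),Z(e_{k-1}))$ and $(W(e_k),Z(e_k))$. For $t>s_n$ we have $Y(t)=Z(t)$. This proves (\ref{adm}).

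In general, take such step functions $z_n\uparrow z^*$ and their factorizations $z_n=x_ny_n$. If $Z\le a+bW$, then $x_n(t)\le W(t)/t$ and $y_n(t)\le b+a/W(t)$. By Helly's theorem we may assume that $x_n\to x$ and $y_n\to y$ pointwise on $I$. The limits are decreasing, $z^*=xy$ a.e., and $y(0^+)\le\liminf y_n(0^+)$. Fatou's lemma gives $\|x\|_{M_\phi}\le1$ and (\ref{adm}). Lemma \ref{L1}(a) transfers the factorization from $z^*$ to $z$.
\end{proof}

\begin{lemma}\label{L2}
Let $F$ be fully symmetric and $y\in G=M(M_\phi,F)$. Then $Y$ is finite, and $\|u\|_F\le\|y\|_G$ whenever $\int_0^tu^*\le Y(t)$ for all $t\in I$.
\end{lemma}

\begin{proof}
Put $w=W'$ and $c=W(0^+)$. If $h$ is decreasing and $\int h\le c$, then $\|w+h\|_{M_\phi}\le1$, and hence $\|(w+h)y^*\|_F\le\|y\|_G$. For $c=0$ this finishes the proof, because $Y(t)=\int_0^twy^*$.

Let $c>0$ and $y\ne0$. Since $F\hookrightarrow L^1+L^\infty$ and $h$ is arbitrary, $y$ is bounded. Thus $Y(t)=c\|y\|_\infty+\int_0^twy^*<\infty$. Given $\theta<1$, choose $\delta>0$ with $y^*(\delta)\ge\theta\|y\|_\infty$ and $\int_0^\delta u^*\le c\|y\|_\infty$. Let $h=(u^*/\|y\|_\infty+\gamma)\chi_{(0,\delta)}$, where $\gamma\ge0$ is such that $\int h=c$. Then $hy^*\ge\theta u^*$ on $(0,\delta)$, and $\int_0^t(w+h)y^*\ge\theta Y(t)$ for $t\ge\delta$. Hence $\theta u^{**}\le((w+h)y^*)^{**}$, and so $\theta\|u\|_F\le\|y\|_G$.
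\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Each of the three conditions implies $F\in\Int(L^1,L^\infty)$, because $L^1$ and $M_\phi$ belong to this class. We may therefore assume that $F$ is fully symmetric. Let $G=M(M_\phi,F)$.

Take $z\in L^1+M_\phi$ and its factorization $z=xy$ from Proposition \ref{P1}. By (\ref{mult}), $K(\cdot,vy)\le K(\cdot,z)$ whenever $\|v\|_{M_\phi}\le1$. So $\|y\|_G$ does not exceed the right side of (\ref{formula}).

Conversely, let $z=xy$ with $\|x\|_{M_\phi}\le1$ and $y\in G$. By Lemma \ref{L2}, (\ref{KW}) and (\ref{mult}), $z\in L^1+M_\phi$. If $K(\cdot,u)\le K(\cdot,z)$, then
\[
\int_0^tu^*\le K(W(t),u)\le K(W(t),z)\le K_W(W(t),y)=Y(t),
\]
and Lemma \ref{L2} gives $\|u\|_F\le\|y\|_G$. This proves (\ref{formula}), the equality $\kappa(M_\phi,F)=\mu(F)$ and the equivalence of (i) and (iii). Clearly, (iii) implies (ii).

Assume (ii). Using the dyadic partition of $W$, define
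\[
Qf=\sup_{k\in\KK}\Big(\frac1{W(t_k)}\int_{I_k}|f|\Big)\chi_{(0,t_k)} .
\]
Then $\|Qf\|_{\Lambda_W}\le\|f\|_1$ and $\|Qf\|_\infty\le\|f\|_{M_\phi}$. For $\|v\|_{M_\phi}\le1$ the sublinear operator $f\mapsto|v|\,Qf$ is therefore a contraction in $L^1$ and in $M_\phi$. Let $z\in F$. By (F3), the decreasing function $y=Qz^*$ satisfies $\|y\|_G\le\iota(F)\|z\|_F$. For $t\in I_k$, by (\ref{dyad}),
\[
Y(t)\ge\frac{W(t)}{W(t_k)}\,Y(t_k)\ge\frac12\sum_{j\le k}\frac{W(t_j)-W(t_{j-1})}{W(t_j)}\int_{I_j}z^*\ge\frac14Z(t).
\]
Hence $K(W(t),z)=\widehat Z(W(t))\le4Y(t)$. If $K(\cdot,u)\le K(\cdot,z)$, then $\int_0^tu^*\le4Y(t)$, and Lemma \ref{L2} yields $\|u\|_F\le4\iota(F)\|z\|_F$.
\end{proof}

For the quasi-Banach space $M_\phi^*$ no assumption on $F$ is needed. The criterion involves the supremum operator
\[
T_\phi z(t)=\frac1{\phi(t)}\sup_{t\le s<l}\phi(s)z^*(s),
\]
which is known from weak type interpolation (see [KPP14], [MO19] and the references there).

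\begin{theorem}\label{T3}
For any quasi-concave $\phi$ and any symmetric space $F$,
\[
\tfrac14\|T_\phi z\|_F\le\|z\|_{M_\phi^*\odot M(M_\phi^*,F)}\le2\|T_\phi z\|_F .
\]
Thus $F$ factorizes through $M_\phi^*$ if and only if $T_\phi$ is bounded in $F$.
\end{theorem}

\begin{proof}
In Lemma \ref{L1}(b) we now have $N(y)=\|y^*/\phi\|_F$. If $z=xy$ and $\|x\|_{M_\phi^*}\le1$, then $\phi(s)z^*(s)\le2y^*(s/2)$. So $T_\phi z\le2D_2(y^*/\phi)$, which gives the left inequality. If $T_\phi z\in F$, then $y=\phi\,T_\phi z$ is finite and decreasing, $z^*\le\frac1\phi\cdot y$ and $N(y)=\|T_\phi z\|_F$. Lemma \ref{L1} gives the right inequality.
\end{proof}

\begin{remark}
We have $T_\phi z\le2\sum_{n\ge0}m_\phi(2^n)D_{2^{-n}}z^*$, and this series converges in $F$ if $\alpha_F>q_\phi$. So Theorem A(a) follows, and its assumptions $p_\phi>0$ and $M(M_\phi^*,F)\ne\{0\}$ can be dropped. Together, Theorems \ref{T2} and \ref{T3} decide factorization through $M_\phi$ except when $q_\phi=1$ and, at the same time, $F\notin\Int(L^1,L^\infty)$. We do not treat that case; such an $F$ is neither separable nor has the Fatou property.
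\end{remark}

\begin{example}
Let $\phi,\psi$ be quasi-concave with $\psi/\phi$ equivalent to a non-decreasing function. Then $M_\psi$ factorizes through $M_\phi$. Indeed, we may take $W$ concave. Put $V(t)=t/\psi(t)$ and let $\|z\|_{M_\psi}\le1$. Then $Z(s)\le V(s)\le V(t)+CV(t)W(s)/W(t)$ for all $s,t$. Proposition \ref{P1} gives $K(W(t),z)\le(1+C)V(t)$, so $M_\psi$ is $K$-monotone. This removes the index conditions from the factorization in [KLM14, Theorem 10(b)]. It applies, for instance, to $\phi(t)=t/\ln(1+t)$ on $(0,\infty)$, for which $p_\phi=0$ and $q_\phi=1$.
\end{example}

\begin{example}
Let $1\le p<s<\infty$ and $\phi(t)=t^{1/s}$, so that $M_\phi=L^{s,\infty}$. The best constant in the factorization of $L^p$ from [KLM14, Examples 5(a)] is
\[
\kappa(M_\phi,L^p)=\kappa_0:=(1-1/s)(1-p/s)^{-1/p}.
\]
Indeed, let $w=W'$, $z=\chi_{(0,1)}$ and $u=wz$. Then $K(\tau,u)\le\min(1,\tau)=K(\tau,z)$ and $\|u\|_p=\kappa_0$, which gives the lower bound by (\ref{formula}).

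For $\gamma\ge0$, let $g$ be the multiple of $(t+\gamma)^{-1/s}\chi_{(0,1)}(t)$ with integral $1$. The ratio $g/w$ is non-decreasing on $(0,1)$, so $g^{**}\le u^{**}$. By scaling, the $L^p$-mean of $w$ over any bounded interval is at most $\kappa_0$ times its mean. For a step function $z$ in the proof of Proposition \ref{P1}, the function $y$ is constant on $[e_{k-1},e_k)$, and $wy$ and $z$ have the same mean there. Therefore $\|y\|_{M(M_\phi,L^p)}=\|wy\|_p\le\kappa_0\|z\|_p$. This estimate survives the passage to the limit.
\end{example}

\sect{4. Factorization of Lorentz spaces}

We begin with the exact constant. The proof adapts to the cone of decreasing functions the maximization of a logarithmic functional, which Gillespie [Gi81] used to prove Lozanovski{\u\i}'s theorem.

\begin{theorem}\label{T4}
Let $\phi$ be a concave quasi-concave function and $E$ a symmetric space with the Fatou property. Then $\kappa(E,\Lambda_\phi)=\mu(E)$, where $\mu$ refers to the couple $(\Lambda_\phi,L^\infty)$.
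\end{theorem}

\begin{proof}
Write $u\preceq x$ if $\int_0^tu^*d\phi\le\int_0^tx^*d\phi$ for all $t\in I$. By (\ref{KW}), with $\phi$ in place of $W$, this is the inequality between the $K$-functionals. Let $G=M(E,\Lambda_\phi)$.

Suppose that $\kappa(E,\Lambda_\phi)<\infty$. Then $E\subset\Lambda_\phi+L^\infty$ by Theorem \ref{T1}. By Lemma \ref{L1}(b), $\|x\|_{M(G,\Lambda_\phi)}=\sup_{\|y\|_G\le1}\int x^*y^*d\phi$, and this is monotone with respect to $\preceq$ by Hardy's lemma. Now (\ref{canc}) gives $\mu(E)\le\kappa(E,\Lambda_\phi)$.

Suppose that $\mu(E)<\infty$. Let $z$ be a step function with $\|z\|_{\Lambda_\phi}=1$, taking values $z_1\ge\dots\ge z_n>0$ on the intervals $\Delta_i=[s_{i-1},s_i)$, where $0=s_0<\dots<s_n<l$, and vanishing elsewhere. Put $w_i=\phi(s_i)-\phi(s_{i-1})$. Steps with $w_i=0$ come last. Merging them with the preceding step increases $z$ and keeps its norm, so we may assume that all $w_i>0$.

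Identify vectors in $\mathbb R^n$ with step functions on the $\Delta_i$. Let $B$ be the closure of the set of decreasing vectors $u$ such that $u\preceq v$ for some decreasing $v$ with $\|v\|_E\le1$. The set $B$ is convex and contains a strictly positive vector. It is compact, since $\|u\|_E\le\mu(E)$ on $B$. Let $x$ maximize $\sum z_iw_i\ln x_i$ over $B$, and put $y_i=z_i/x_i$. Differentiating along segments we get
\begin{equation}\label{opt}
\sum_iy_iw_iu_i\le\sum_iy_iw_ix_i=1\qquad(u\in B).
\end{equation}

Replacing the coordinates $i$ and $i+1$ by their mean with weights $w_i,w_{i+1}$ maps $B$ into itself. Applying (\ref{opt}) to the image of $x$ we obtain
\[
\frac{w_iw_{i+1}}{w_i+w_{i+1}}\,(x_i-x_{i+1})(y_{i+1}-y_i)\le0 .
\]
So $y_i<y_{i+1}$ would force $x_i=x_{i+1}$, and then $z_i<z_{i+1}$, which is false. Hence $y$ is decreasing. If $v$ is decreasing and $\|v\|_E\le1$, then the vector $u_i=w_i^{-1}\int_{\Delta_i}v\,d\phi$ is decreasing and $u\preceq v$. By (\ref{opt}), $\int vy\,d\phi\le1$. Thus $\|y\|_G\le1$ and $\|x\|_E\le\mu(E)$.

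For an arbitrary $z$ in the unit ball of $\Lambda_\phi$, approximate $z^*$ from below by such step functions. The factors are decreasing and, by (\ref{point}), pointwise bounded. Helly's theorem, the Fatou property of $E$ and Fatou's lemma give decreasing $x,y$ with $z^*\le xy$, $\|x\|_E\le\mu(E)$ and $\|y\|_G\le1$. Lemma \ref{L1} finishes the proof.
\end{proof}

\begin{remark}
If $p_\phi>0$ and $u\preceq x$, then $u^*\le\sum_{n\ge0}m_\phi(2^{-n})D_{2^{n+1}}x^*$. This series converges in $E$ if $\beta_E<p_\phi$. So Theorem A(b) follows, without the assumptions $q_\phi<1$, $\alpha_E>0$ and $M(E,\Lambda_\phi)\ne\{0\}$.
\end{remark}

We now drop the Fatou property and pass to the whole Lorentz scale. In the rest of this section and in Section 5, $\Lambda=\Lambda_\phi^r$, where $\phi$ is quasi-concave and
\[
\text{either}\quad r=1,\qquad\text{or}\quad1<r<\infty\ \text{ and }\ q_\phi<1 .
\]
Then $\Lambda$ has an equivalent symmetric norm with the Fatou property: for $r=1$ make $\phi$ concave, and for $r>1$ replace $x^*$ by $x^{**}$. This covers all normable classical Lorentz spaces (see [Sa90], [CGS96]).

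A symmetric space $X$ will be called {\it $r$-convex on decreasing functions} if $\|(\sum x_i^r)^{1/r}\|_X\lesssim(\sum\|x_i\|_X^r)^{1/r}$ for all finite families of decreasing $x_i\in X$. This always holds for $r=1$. The reverse estimate defines {\it $r$-concavity on decreasing functions}.

\begin{theorem}\label{T5}
Let $E$ be any symmetric space. If $\chi_I\in\Lambda\setminus E$, then $\Lambda$ does not factorize through $E$. Otherwise the following are equivalent:
\begin{itemize}
\item[$(i)$] $\Lambda=E\odot M(E,\Lambda)$;
\item[$(ii)$] $M(M(E,\Lambda),\Lambda)=E''$;
\item[$(iii)$] $E''\in\Int(\Lambda,L^\infty)$ and $E''$ is $r$-convex on decreasing functions.
\end{itemize}
\end{theorem}

The implication (ii)$\Rightarrow$(i) is a converse to [KLM14, Theorem 8] in this setting. For general ideal spaces the isometric converse fails (see [Sc10, Example 3.6]).

The proof needs a discretization. Take the dyadic partition of $\phi$. For a sequence $a=(a_k)_{k\in\KK}$ put
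\[
\|a\|_\ell=\Big(\sum2^{kr}|a_k|^r\Big)^{1/r},\qquad Ja=\sum a_k\chi_{I_k},\qquad\tilde a_k=\sup_{j\ge k}|a_j|.
\]
Let $Pf=(P_kf)_{k\in\KK}$, where $P_kf$ is the mean of $|f|$ over $I_{k-1}$ if $k-1\in\KK$, and $P_kf=\|f\|_\infty$ if $k=\min\KK$. Finally, with any map $\pi:\KK\to\KK$ satisfying $\pi(k)\ge k$ we associate the operator
\[
(\Pi a)_j=2^{-j}\|a\chi_{\pi^{-1}(j)}\|_\ell .
\]

\begin{lemma}\label{L3}
$(a)$ $|Ja|\le J\tilde a\le D_2(Ja)^*$, and $\|Ja\|_\Lambda$ is equivalent to $\|a\|_\ell$.

$(b)$ $P$ is bounded from $\Lambda$ to $\ell$ and from $L^\infty$ to $l^\infty$, and $v\le JPv$ for decreasing $v$.

$(c)$ $\|\Pi a\|_\ell=\|a\|_\ell$, $\ \|\Pi a\|_\infty\le2\|a\|_\infty$ and $\|(b\circ\pi)\,a\|_\ell=\|b\,\Pi a\|_\ell$.
\end{lemma}

\begin{proof}
By (\ref{dyad}), $(Ja)^*(t/2)\ge|a_j|$ for $t<t_j$, which gives the pointwise estimate. The number $\|J\tilde a\|_\Lambda^r=\sum\tilde a_k^r[\phi(t_k)^r-\phi(t_{k-1})^r]$ lies between $\frac12\|a\|_\ell^r$ and $\|a\|_\ell^r$, because $|a_k|^r\le\tilde a_k^r\le\sum_{j\ge k}|a_j|^r$. This proves (a).

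Averaging over disjoint sets of finite measure is bounded in $\Lambda$, and the shift is bounded in $\ell$. If $\KK$ has a least element, then $\Lambda\hookrightarrow L^\infty$. Together with (a), this shows that $P:\Lambda\to\ell$ is bounded. The remaining statements follow directly from the definitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By (F4), $G=M(E,\Lambda)=M(E'',\Lambda)$. If $l=\infty$ and $\chi_I=xy$ with $x\in E$, $y\in G$, then $1\le x^*y^*$. Hence $x^*(\infty)>0$ and $\chi_I\in E$. For $l=1$ we always have $\chi_I\in E$. This proves the first claim. From now on $\chi_{I_k}\in E$ for all $k$, since an unbounded $I_k$ occurs only when $\chi_I\in\Lambda$.

(i)$\Rightarrow$(ii). We have $\Lambda=E''\odot G$, and (\ref{canc}) applies.

(ii)$\Rightarrow$(iii). The interpolation property is Theorem \ref{T1}(b). By Lemma \ref{L1}(b), $\|x\|_{E''}^r$ is equivalent to $\sup_{\|y\|_G\le1}\int(x^*y^*)^rd\phi^r$, which gives the convexity.

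(iii)$\Rightarrow$(i). Let $X$ be the closure of the finitely supported sequences in the space $\{a:Ja\in E''\}$, normed by $\|Ja\|_{E''}$. By (F4), and since at most one $I_k$ is unbounded, $J(X)\subset E$. By Lemma \ref{L3}(a), $\|J\tilde a\|_{E''}\le2\|a\|_X$. As the functions $J\tilde a$ are decreasing, $X$ is $r$-convex. So its $r$-concavification is normable, and Lozanovski{\u\i}'s theorem on $\KK$ with the weights $2^{kr}$ gives $\ell=X\odot M(X,\ell)$.

Let $z\in\Lambda$. Write $Pz^*=ab$ with $0\le a\in X$ and $0\le b\in M(X,\ell)$. Then $z^*\le J\tilde a\cdot J\tilde b$ and $J\tilde a\in E$. By Lemma \ref{L1} it remains to show that $J\tilde b\in G$.

By monotone convergence, $\|bd\|_\ell\lesssim\|Jd\|_{E''}$ for every sequence $d$. The sublinear operator $J\Pi P$ is bounded in $\Lambda$ and in $L^\infty$, uniformly in $\pi$. By (F3) the same holds in $E''$. Hence
\[
\|(b\circ\pi)Pv\|_\ell=\|b\,\Pi Pv\|_\ell\lesssim\|J\Pi Pv\|_{E''}\lesssim\|v\|_E .
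\]
The values $\pi(k)\ge k$ can be chosen independently of each other, so the supremum over $\pi$ gives $\|\tilde b\,Pv\|_\ell\lesssim\|v\|_E$. In particular, $\tilde b$ is finite. For decreasing $v$ we get $\|v\,J\tilde b\|_\Lambda\le\|J(\tilde b\,Pv)\|_\Lambda\lesssim\|v\|_E$, and so $J\tilde b\in G$.
\end{proof}

\begin{remark}\label{R3}
The proof of (iii)$\Rightarrow$(i) works equally with $E$ in place of $E''$. Thus $\Lambda_\phi$ factorizes through every symmetric space $E\in\Int(\Lambda_\phi,L^\infty)$.
\end{remark}

\sect{5. Factorization through Lorentz spaces}

We keep the notation $\Lambda,\ell,J,P,\Pi$ of the previous section.

\begin{theorem}\label{T6}
A fully symmetric space $F$ factorizes through $\Lambda$ if and only if $F\in\Int(L^1,\Lambda)$ and for each decreasing $z\in F$ there is a constant $C_z$ such that
\begin{equation}\label{sum}
\sum_i\|z\,Ja^{(i)}\|_F^r\le C_z\sup_k\sum_i|a_k^{(i)}|^r
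\end{equation}
for all finite families of finitely supported sequences $a^{(i)}$. If $p_\phi>0$, then condition $(\ref{sum})$ can be replaced by $r$-concavity of $F$ on decreasing functions.
\end{theorem}

\begin{proof}
Let $G=M(\Lambda,F)$.

{\it Necessity.} The interpolation property is Theorem \ref{T1}(a). A decreasing $z\in F$ satisfies $z\le xy$ with $x,y$ decreasing, $\|x\|_\Lambda\lesssim\|z\|_F$ and $\|y\|_G\le1$. With $c=Px$, Lemma \ref{L3} gives, for all bounded $a$,
\begin{equation}\label{dom}
\|z\,Ja\|_F\le\|J(ca)\|_\Lambda\lesssim\|ca\|_\ell,\qquad\text{where }\|c\|_\ell\lesssim\|z\|_F.
\end{equation}
This implies (\ref{sum}).

{\it Sufficiency.} Let $0\ne z\in F$ be decreasing. Condition (\ref{sum}) says that $a\mapsto z\,Ja$ is an $r$-summing operator from $c_0(\KK)$ to $F$. By Pietsch's domination theorem [DJT95, 2.12], $\|z\,Ja\|_F^r\le\sum\nu_k|a_k|^r$ for some summable $\nu_k\ge0$. In other words, $\|z\,Ja\|_F\le\|ca\|_\ell$ for some $0\le c\in\ell$. Replace $c_k$ by the larger number $\sum_j\min(1,4^{j-k})c_j$. This convolves $(2^kc_k)$ with $(2^{-|k|})$, so the new sequence is still in $\ell$, and now $0<c_{k+1}\le c_k\le4c_{k+1}$. Put $y=z/Jc$. By completeness of $F$,
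\begin{equation}\label{y}
\|y\,Ja\|_F\le\|a\|_\ell\qquad\text{for all }a\in\ell.
\end{equation}
We have $z\le Jc\cdot\tilde y$, where $Jc\in\Lambda$ and $\tilde y(t)=\sup_{s\ge t}y(s)$ are decreasing. By Lemma \ref{L1} it suffices to prove that $\tilde y\in G$.

Let $b_j=\inf_{I_j}y$ if $j+1\in\KK$, and $b_j=0$ if $j=\max\KK$. The function $y$ is decreasing on each $I_j$, and $y\le4b_j$ on $I_{j+1}$. Thus $\tilde y\le y+4J\tilde b$. Fix $\pi$ and $0\le a\in\ell$, put $d=\Pi a$, and define
\[
Sf=\sum_j\frac{P_{j+1}f}{d_j}\,g_j,\qquad g_j=J(a\chi_{\pi^{-1}(j)}),
\]
where the sum is over those $j\in\KK$ for which $j+1\in\KK$ and $d_j>0$. The functions $g_j$ have disjoint supports, and Lemma \ref{L3} gives
\[
\|Sf\|_\Lambda^r\lesssim\sum_j2^{jr}(P_{j+1}f)^r\lesssim\|f\|_\Lambda^r .
\]
Since $g_j$ vanishes after $t_j$ and $\Lambda\hookrightarrow M_\phi$, we have $\|g_j\|_1\lesssim t_j2^{-j}\|g_j\|_\Lambda\lesssim m(I_j)\,d_j$. Hence $S$ is bounded in $L^1$ as well. The bounds do not depend on $a$ or $\pi$. By (F3) and (\ref{y}),
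\[
\|J((b\circ\pi)a)\|_F=\|SJ(bd)\|_F\lesssim\|J(bd)\|_F\le\|y\,Jd\|_F\le\|a\|_\ell .
\]
Taking unit vectors for $a$ shows that $\tilde b$ is finite. So we can choose $\pi$ with $\tilde b\le2\,b\circ\pi$, and then $\|\tilde y\,Ja\|_F\lesssim\|a\|_\ell$ for all $a\in\ell$. With $a=Pv$ this gives $\|\tilde yv\|_F\lesssim\|v\|_\Lambda$ for decreasing $v$. Thus $\tilde y\in G$.

{\it The case $p_\phi>0$.} Now $\KK$ has no least element, all $t_k$ are finite, and $t_k\le Nt_{k-1}$ for some $N$. Suppose that $F$ factorizes through $\Lambda$. Let $z=(\sum z_i^r)^{1/r}$ with decreasing $z_i\in F$, and put $a_k^{(i)}=z_i(t_k^-)/z(t_k^-)$, where $0/0=0$. Then $\sum_i|a_k^{(i)}|^r\le1$ and $D_{1/N}z_i\le z\,Ja^{(i)}$. By (\ref{dom}), $\sum\|z_i\|_F^r\lesssim\|z\|_F^r$.

Conversely, let $F\in\Int(L^1,\Lambda)$ be $r$-concave on decreasing functions. The sublinear operator $Rf=(\sum_k(P_kf)^r\chi_{(0,t_k)})^{1/r}$ satisfies $\|Rf\|_\Lambda=\|Pf\|_\ell$ and $\|Rf\|_1\le\sum t_kP_kf\le2N\|f\|_1$. So it is bounded in $F$. Let $z\in F$ be decreasing and $\sup_k\sum_i|a_k^{(i)}|^r\le1$. The decreasing functions
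\[
z_i=\Big(\sum_k|a_k^{(i)}|^r(P_kz)^r\chi_{(0,t_k)}\Big)^{1/r}
\]
satisfy $|z\,Ja^{(i)}|\le z_i$ and $(\sum z_i^r)^{1/r}\le Rz$. This gives (\ref{sum}).
\end{proof}

Taking $\phi(t)=t^{1/p}$ in Theorems \ref{T5} and \ref{T6} we obtain the following.

\begin{corollary}
Let $1<p<\infty$, $1\le r<\infty$, and let $X$ be a symmetric space with the Fatou property.

$(a)$ $X$ factorizes through $L^{p,r}$ if and only if $X\in\Int(L^1,L^{p,r})$ and $X$ is $r$-concave on decreasing functions.

$(b)$ $L^{p,r}$ factorizes through $X$ if and only if $X\in\Int(L^{p,r},L^\infty)$ and $X$ is $r$-convex on decreasing functions.
\end{corollary}

\sect{6. A characterization of Marcinkiewicz and Lorentz spaces}

By Theorem \ref{T1} the interpolation conditions are necessary for general pairs. We finish by showing that they are sufficient only for the spaces of Theorems \ref{T2} and \ref{T4}.

\begin{theorem}\label{T7}
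Let $X$ be a symmetric space with the Fatou property and $f=f_X$.

$(a)$ Every symmetric $F\in\Int(L^1,X)$ factorizes through $X$ if and only if $X=M_f$.

$(b)$ $X$ factorizes through every symmetric $E\in\Int(X,L^\infty)$ if and only if $X=\Lambda_f$.
\end{theorem}

\begin{proof}
The ``if'' parts are Theorem \ref{T2} and Remark \ref{R3}. The embeddings $\Lambda_f\hookrightarrow X\hookrightarrow M_f$ always hold.

(a) Let $\|z\|_F=\sup_{\tau>0}\tau^{-1/2}K(\tau,z;L^1,X)$, $G=M(X,F)$ and $\psi(t)=t/f(t)=f_{X'}(t)$. Since $K(\psi(t),\chi_{(0,t)};L^1,X)\ge t$, we have $f_F(t)\ge t\,\psi(t)^{-1/2}$. By (\ref{point}), $y^*\le\psi^{-1/2}$ for $\|y\|_G\le1$. The K\"othe duality between sums and intersections (see [Ma89, Chapter 15]) gives
\[
K(\tau,z;L^1,X)=\sup\Big\{\int|zv|:\|v\|_\infty\le1,\ \|v\|_{X'}\le\tau\Big\},
\]
and every such $v$ satisfies $v^*\le\min(1,\tau/\psi)$. If $\|x\|_{M_f}\le1$ and $\|y\|_G\le1$, then by Hardy's lemma
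\[
\int|xyv|\le\int_0^l\psi^{-1/2}\min(1,\tau/\psi)\,d\psi\le\int_0^\infty s^{-1/2}\min(1,\tau/s)\,ds=4\sqrt\tau .
\]
Thus $M_f\subset M(G,F)$. If $F$ factorizes through $X$, then $M(G,F)=X$ by (\ref{canc}).

(b) Let $\|x\|_E=\int_0^\infty\tau^{-3/2}K(\tau,x;X,L^\infty)\,d\tau$ and $G=M(E,X)$. Since $K(\tau,\chi_{(0,t)};X,L^\infty)\le\min(f(t),\tau)$, we have $f_E\le4\sqrt f$. By (\ref{point}), $y^*\le4f^{-1/2}$ for $\|y\|_G\le1$. Next, $K(\tau,x;X,L^\infty)\ge x^*(t)\min(f(t),\tau)$ for all $t$. Hence $K(\tau,x;X,L^\infty)\ge\tau\,m\{\lambda>0:f(d_x(\lambda))>\tau\}$, and
\[
\|x\|_E\ge2\int_0^\infty\sqrt{f(d_x(\lambda))}\,d\lambda=2\int_0^lx^*\,d\sqrt f\ge\int_0^lx^*f^{-1/2}\,df .
\]
Therefore $\int x^*y^*df\le4\|x\|_E\|y\|_G$, and so $E\odot G\subset\Lambda_f$. If $X$ factorizes through $E$, then $X\subset\Lambda_f$.
\end{proof}

\end{document}
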